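\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Finite-size security of two-quadrature homodyne cryptography at the Gaussian key rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navez, Gatti and Lugiato showed that an eavesdropper cannot act on one of two entangled beams without changing the homodyne statistics. Their theorem does not bound what she learns when the line is lossy and the number $n$ of pulses is finite. We prove composable security against arbitrary attacks for a key drawn from homodyne detection of one of two randomly chosen quadratures. The key length has a closed form and equals $nR-O(\sqrt n)$, where $R$ is the asymptotic rate against Gaussian attacks. The result covers both entangled beams and Gaussian-modulated coherent states. It uses one quadratic test on the data, with no symmetrization, separate energy test or photon-number cutoff.
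\end{abstract}
\maketitle

Correlations between the quadratures of two light beams allow distant parties to build a secret key without counting photons. In the simplest schemes one quadrature, chosen at random out of two, is measured by homodyne detection. The light may be squeezed \cite{Cerf} or coherent \cite{GG}. For infinitely many pulses these schemes are well understood: Gaussian attacks are optimal \cite{Gauss,RC}, and the key rate $R$ is given by the Devetak--Winter formula \cite{DW}. An actual transmission contains finitely many pulses, which an eavesdropper (Eve) may attack jointly and with unlimited energy.

An early result on general attacks is due to Navez, Gatti and Lugiato \cite{NGL}. In their scheme Bob keeps one beam of a two-mode squeezed state and sends the other to Alice, who measures one of two quadratures. They proved that an intervention which leaves all joint homodyne distributions exactly unchanged does not act on the beam. They left open the construction of a secure protocol and the treatment of loss.

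Later work has supplied parts of the answer. Entropic uncertainty relations give finite-size security for homodyne detection of squeezed light \cite{Furrer12,Furrer14}, but the rate does not converge to $R$ and the tolerable loss is limited. The reductions of \cite{RC,LGRC} relate general attacks to collective ones by adding an energy test. That of \cite{LGRC} also requires a random rotation of the data, and takes as input a finite-size bound for collective attacks whose constants it leaves undetermined. For heterodyne detection, Leverrier obtained explicit bounds which do reach the asymptotic rate \cite{Lev15,Lev17}, most recently without active symmetrization and with a correction $O(\sqrt{n\log n})$ \cite{Lev26}. These proofs use the invariance of heterodyne detection under $U(n)$, which the choice between two quadratures breaks. Kamin {\it et al.} \cite{Kamin} treat discrete modulation with heterodyne detection, by entropy accumulation and numerical optimization.

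In this letter we give what is, to our knowledge, the first explicit finite-size bound against general attacks that reaches $R$ for the two homodyne schemes. The correction is $O(\sqrt n)$, with no logarithm. Several ingredients are borrowed. Testing after error correction comes from \cite{Lev15}, and a test on a single quadratic statistic, tangent to the Gaussian entropy, appears in \cite{Lev26}. The reduction to one pulse by weighted R\'enyi entropies follows \cite{ZFK,FKRV,AT} and the work of Van Himbeeck and Brown described in \cite{FKRV}. Our contribution is the one-pulse inequality (\ref{one}) below, which holds for states of any energy.

We first describe the protocol. Logarithms are natural and lengths are in nats. Beam $1$ reaches Alice and beam $2$ stays with Bob. Their quadratures obey $[X_k,P_k]=2i$. For each of the $n$ pulses a uniform bit $j$ is drawn, and these bits are announced after Alice has received all pulses. Alice and Bob record the values $(x,y)$ of
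\begin{equation}
(X_1,X_2)\ \ \text{if } j=0,\qquad (P_1,-P_2)\ \ \text{if } j=1,
\end{equation}
where $y$ carries an additional independent Gaussian noise of variance $v$. The case $v=0$ is the homodyne arrangement of \cite{NGL}, in which Bob either waits for $j$ or keeps the pulses for which his own random choice agrees with Alice's. The case $v=1$ is heterodyne detection by Bob. It is equivalent to his sending Gaussian-modulated coherent states \cite{Virtual}, that is, to the protocol of \cite{GG} with reverse reconciliation.

Alice rounds each outcome to $z=\lfloor x/\Delta\rfloor$. She publishes a function of her string $\mathbf z$ and of a public random seed, with at most $e^L$ possible values. Bob either aborts or forms a guess $\mathbf z'$. He accepts only if
\begin{equation}\label{test}
\sum_{i=1}^n\ \sup_{\lfloor x/\Delta\rfloor=z_i'} w(x,y_i)\le nT ,
\end{equation}
where $T$ is a fixed threshold and $w$ is the quadratic form (\ref{w}). Only finitely many strings can pass this test, and Alice aborts if $\mathbf z$ is not among them. Further reasons for aborting, such as detector saturation, are allowed. We suppose that acceptance with $\mathbf z'\neq\mathbf z$ has probability at most $\epsilon'$, which a hash included in Alice's message ensures. Finally both strings are hashed to $e^\ell$ values by a public random function under which distinct strings collide with probability $e^{-\ell}$. The resulting key can encrypt a message as a one-time pad.

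The form $w$ is adapted to the line that Alice and Bob expect. For squeezing $r>0$, transmission $0<\kappa<1$ and excess noise $\xi>0$, they expect a centered Gaussian state $\rho_G$ in which $(X_1,X_2)$ and $(P_1,-P_2)$ both have covariance
\begin{equation}
\Gamma=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad
\begin{aligned}
b&=\cosh 2r,\quad c=\sqrt\kappa\sinh 2r,\\
a&=1+\kappa(b-1+\xi).
\end{aligned}
\end{equation}
Put $b'=b-c^2/a$, $\tanh2\phi=2c/(a+b)$ and
\begin{equation}
\nu_{1,2}=\frac{\sqrt{(a+b)^2-4c^2}\pm(a-b)}{2},\quad \nu_3=\sqrt{bb'} .
\end{equation}
These three numbers exceed $1$. Let $\beta_i=\ln\frac{\nu_i+1}{\nu_i-1}$ and $g(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2$. If Eve holds the purification of $\rho_G$, her conditional entropy about $x$ is
\begin{equation}
h=\tfrac12\ln(2\pi e a)+g(\nu_3)-g(\nu_1)-g(\nu_2).
\end{equation}
We introduce the quadratic forms
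\begin{align}
M(x,y)={}&\beta_1(x\cosh\phi-y\sinh\phi)^2\nonumber\\
&+\beta_2(y\cosh\phi-x\sinh\phi)^2,\\
q(x,y)={}&\frac{M}{2}-\frac{x^2}{2a}
-\frac{\beta_3\nu_3}{4}\Big[\frac{(y-cx/a)^2}{b'}+\frac{y^2}{b}\Big],
\end{align}
and identify each form with its symmetric matrix. We shall see that $q\ge0$. Set
\begin{equation}
\bar q=\Tr q\Gamma,\quad k=h+\bar q-\ln4,\quad K=\max(k,0).
\end{equation}
For a small parameter $s>0$ we define
\begin{gather}
w(x,y)=\frac{q(x,y)+8a^{-3/4}s\,x^2}{1-2sK},\label{w}\\
\gamma=w_{11}^2+w_{22}^2-2w_{12}^2,\quad C=24a^{1/4}+4\gamma-10 .
\end{gather}

We now turn to Eve. We let her prepare any joint state of the $2n$ modes and of her own system, which may be infinite dimensional. Nothing requires this state to resemble $\rho_G^{\otimes n}$. Let $\rho^{\rm acc}$ be the final state of the two keys and of Eve's total information $E'$, public messages included, restricted to accepted runs and not renormalized. The protocol is $\epsilon$-secure \cite{PR} if, for every attack,
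\begin{equation}\label{sec}
\tfrac12\big\|\rho^{\rm acc}-\iota\otimes\rho^{\rm acc}_{E'}\big\|_1\le\epsilon ,
\end{equation}
where $\iota$ describes two identical uniform keys. This makes vulnerability quantitative: the probability that Eve goes unnoticed, multiplied by the distance of the keys from ideal ones in that event, is at most $\epsilon$.

\medskip
{\bf THEOREM:} Suppose that $\Delta\le1/3$, $s\le10^{-3}$, $2svw_{22}<1$ and
\begin{equation}\label{hyp}
s\Big(K+\ln\frac4{s\Delta}\Big)\le10^{-2}.
\end{equation}
Then the protocol is $(\epsilon+\epsilon')$-secure whenever
\begin{align}
\ell+L\le{}& n\Big[h-\ln\Delta+\bar q+vw_{22}-\frac{T}{1-2svw_{22}}\Big]\nonumber\\
&-nsC-\frac1s\ln\frac1\epsilon .\label{key}
\end{align}

PROOF: Put $\alpha=1/(1-s)$, $t=\alpha-1=s\alpha$ and $m=\ln(4/\Delta)$. For a family $\omega=(\omega_z)$ of positive operators on a finite-dimensional system $E$, let
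\begin{equation}
Q(\omega)=\inf_\sigma\Big[\sum_z\Tr\big(\sigma^{-s/2}\omega_z\sigma^{-s/2}\big)^\alpha\Big]^{1/\alpha},
\end{equation}
where $\sigma$ runs over density matrices whose support contains that of every $\omega_z$. For a normalized family $Q=e^{-sH^\uparrow_\alpha(Z|E)}$, with $H_\alpha^\uparrow$ the sandwiched R\'enyi entropy. We use three known facts.

(A) $Q$ is homogeneous of degree one, increasing in each $\omega_z$, and at most $\sum_z\Tr\omega_z$. It is continuous for finite alphabets, it does not increase when part of $E$ is discarded, and $Q(\omega\oplus\omega')\le Q(\omega)+Q(\omega')$ \cite{Tom}.

(B) Hashing $z$ to $e^\ell$ values gives a key whose distance from a uniform independent one, in the sense of (\ref{sec}), is at most $e^{s\ell}Q(\omega)$ \cite{Dupuis}.

(C) Let $F_{jz}$ be finitely many positive operators on a finite-dimensional system $S$. Suppose that $\omega_z=\bigoplus_j\Tr_S(F_{jz}\rho_{SE})$ has $Q\le\Lambda$ for every $E$ and every state $\rho_{SE}$. Then the family built in the same way from $F_{j_1z_1}\otimes\dots\otimes F_{j_nz_n}$ has $Q\le\Lambda^n$ for every state of $S^nE$. This is the multiplicativity of the completely bounded $1\to(1,\alpha)$ norm of completely positive maps (\cite{FKRV}, Sec.~1.1.2).

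Until step (v) we consider one pulse and a finite-dimensional $E$. Let $\Pi^j_z$ project on bin $z$ of Alice's quadrature $j$. For a vector $\varphi$ of the two modes and $E$, let $Q_j(\varphi)$ be the value of $Q$ on $\varphi_z=\Tr_{12}\Pi_z^j|\varphi\rangle\langle\varphi|$. We fix a unit vector $u$ whose wave function is a Schwartz function and write $\av{\cdot}$ for averages in $u$. Its marginals are $\rho$ on the modes and $u_E$ on $E$, and $H_j$ is its von Neumann entropy $H(Z|E)$ for the choice $j$. Opposite phase shifts of $\pi/2$ on the two modes exchange the two choices and preserve $\rho_G$, so that we need only compute for $j=0$.

(i) {\it Gaussian bound.} We recall the argument for Gaussian optimality \cite{Gauss} in the form needed here. Let $\rho^x=\langle x|\rho|x\rangle$, an operator on mode 2, and
\begin{equation}
h(\rho)=\Tr\rho\ln\rho-\int\! dx\,\Tr\rho^x\ln\rho^x .
\end{equation}
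Since $u$ is pure, $\rho$ has the nonzero spectrum of $u_E$, and $\rho^x$ has that of Eve's operator conditioned on $x$. Concavity of the entropy within each bin thus gives $H_0\ge h(\rho)-\ln\Delta$. Measuring $X_1$ cannot increase the relative entropy between $\rho$ and $\rho_G$ \cite{Uhlmann}, whence
\begin{equation}\label{dp}
h(\rho)\ge\Tr\rho\ln\rho_G-\int\! dx\,\Tr\rho^x\ln\rho_G^x .
\end{equation}
Up to additive constants,
\begin{align*}
-\ln\rho_G&=\tfrac14\big[M(X_1,X_2)+M(P_1,-P_2)\big],\\
-\ln\rho_G^x&=\frac{x^2}{2a}+\frac{\beta_3\nu_3}4\Big[\frac{(X_2-cx/a)^2}{b'}+\frac{P_2^2}b\Big].
\end{align*}
Both sides of (\ref{dp}) equal $h$ at $\rho=\rho_G$. The average of its right side over the two choices is therefore $h+\bar q-\Tr\rho\hat q$, where $\hat q=\frac12[q(X_1,X_2)+q(P_1,-P_2)]$. Hence
\begin{equation}\label{vn}
\tfrac12(H_0+H_1)\ge m+k-\av{\hat q}.
\end{equation}
Equation (\ref{dp}) also applies to $\rho_G$ displaced by $(x,y)$ in both pairs of quadratures. Its average then reads $h\ge h-q(x,y)$. So $q\ge0$, and consequently $w\ge0$ and $\gamma\ge0$.

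(ii) {\it A common vector for the two quadratures.} The test damps large values of $X$ when $j=0$ and large values of $P$ when $j=1$. It thus produces two different vectors, while (\ref{vn}) needs a single one with both moments under control. To connect them we set
\begin{gather}
B_0=\tfrac s2w(X_1,X_2),\quad B_1=\tfrac s2w(P_1,-P_2),\\
\psi=(1+B_0+B_1)u,\quad \psi_j=(1+B_j)^{-1}\psi .
\end{gather}
Here $\psi$ represents the attack and the $\psi_j$ are the damped vectors. Our goal is
\begin{equation}\label{one}
\bar Q\equiv\tfrac12\big[Q_0(\psi_0)+Q_1(\psi_1)\big]\le e^{-s(m+k)+s^2C}\|\psi\|^2 .
\end{equation}

We have $\psi_j=u+\eta_j$ with $\eta_j=(1+B_j)^{-1}B_{1-j}u$. In terms of $\mu=\av{B_0+B_1}$ and $d^2=\frac12(\|B_0u\|^2+\|B_1u\|^2)$,
\begin{equation}\label{norms}
1\le\|\psi\|^2\le1+2\mu+4d^2,\quad \|\eta_0\|^2+\|\eta_1\|^2\le2d^2 .
\end{equation}
With $G(y)=y+y/(1+y)$, expanding the squares gives
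\begin{align}
\|\psi\|^2-\|\psi_0\|^2={}&2\av{B_0}+\|B_0u\|^2+\|B_1u\|^2\nonumber\\
&-\|\eta_0\|^2+2\,{\rm Re}\av{G(B_0)B_1}.
\end{align}
In the $X$ representation $B_1=-2s\mathcal D$, where $\mathcal D=w(\partial_1,-\partial_2)$ has a nonnegative coefficient matrix and $\mathcal DB_0=s\gamma$. Pointwise, $2\,{\rm Re}\,u^\dagger\mathcal Du\le\mathcal D|u|^2$. Since $G\ge0$, integration by parts yields
\begin{equation}
{\rm Re}\av{G(B_0)B_1}\ge-s\av{\mathcal D[G(B_0)]}\ge-2s^2\gamma ,
\end{equation}
where the last step uses $G''\le0$ and $G'\le2$. Using $\|\eta_0\|\le\|B_1u\|$ and averaging over the two choices, we find
\begin{equation}\label{filter}
\tfrac12\big(\|\psi_0\|^2+\|\psi_1\|^2\big)\le\|\psi\|^2-\mu-d^2+4s^2\gamma .
\end{equation}
The term $-d^2$ will pay for the difference between $\psi_j$ and $u$.

(iii) {\it The entropy of a nearby vector.} Let $\varphi=u+\delta\eta$ with $\|\eta\|=1$ and $0\le\delta\le0.158$, and let $N=\frac12\av{X_1^2+P_1^2}$. We claim that, whatever the energy of $\eta$,
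\begin{align}
e^{sm}Q_j(\varphi)\le{}&\|\varphi\|^2-s(H_j-m)+0.96\,\delta^2\nonumber\\
&+s^2\big(24a^{1/4}+8a^{-3/4}N-10\big).\label{near}
\end{align}
As in \cite{TCR}, we control an expansion around $\alpha=1$ by two exponential moments. Here they must involve $u$ alone.

For any vector write $\tau_\varphi=\sum_z\Pi_z(\Tr_E|\varphi\rangle\langle\varphi|)\Pi_z$. By the Schmidt decomposition, a function of $\tau_\varphi$ acts on $\Pi_z\varphi$ as the same function of $\varphi_z$. Introduce the density operators
\begin{equation}
\sigma=\frac{u_E+s\eta_E}{1+s},\qquad \tau=\frac{\tau_u+\delta\tau_\eta}{1+\delta}.
\end{equation}
They act on different systems, so $J=\ln\sigma-\ln\tau-m$ is self-adjoint on the product of their supports, which contains $u$ and $\delta\eta$. Inverse powers are taken on supports. Inequalities between them follow from operator monotonicity by adding a vanishing multiple of the identity.

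The Araki--Lieb--Thirring inequality \cite{Araki} gives
\[
Q_0(\varphi)^\alpha\le\sum_z\Tr\varphi_z^{1+t}\sigma^{-t}=\langle\varphi|\tau_\varphi^t\otimes\sigma^{-t}|\varphi\rangle .
\]
From $|\varphi\rangle\langle\varphi|\le(1+\delta)(|u\rangle\langle u|+\delta|\eta\rangle\langle\eta|)$ we get $\tau_\varphi\le(1+\delta)^2\tau$. The power $t$ is operator monotone, so
\begin{align}
e^{sm}Q_0(\varphi)&\le(1+\delta)^{2s}\langle\varphi|e^{-tJ}|\varphi\rangle^{1-s}\nonumber\\
&\le s(1+\delta)^2+(1-s)\langle\varphi|e^{-tJ}|\varphi\rangle .\label{young}
\end{align}

We need four estimates on $J$. First, $\sigma\ge u_E/(1+s)$, while $\av{\ln\tau}=\Tr\tau_u\ln\tau\le\Tr\tau_u\ln\tau_u$. Thus
\begin{equation}\label{mean}
\av J\ge H_0-m-s .
\end{equation}
Second, $\langle\eta|\tau\otimes\sigma^{-1}|\eta\rangle\le\|\sigma^{-1/2}\eta_E\sigma^{-1/2}\|\le(1+s)/s$. For $\delta>0$, Jensen's inequality and (\ref{hyp}) then give
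\begin{equation}\label{rem}
\langle\eta|e^{-tJ}|\eta\rangle\le\Big[\frac{4(1+s)}{s\Delta}\Big]^t\le1.011 .
\end{equation}
Third, with $p_z=\Tr u_z$,
\[
\frac{\av{\tau^{-1/2}\otimes\sigma^{1/2}}}{\sqrt{1+\delta}}\le\sum_z\Tr u_z^{1/2}\sigma^{1/2}\le\sum_z\sqrt{p_z}.
\]
The suprema of $(1+x^2/a)^{-1}$ over the bins add up to at most $2+\pi\sqrt a/\Delta\le4\sqrt a/\Delta$. The Cauchy--Schwarz inequality therefore bounds $(\sum_z\sqrt{p_z})^2$ by $\av{1+X_1^2/a}\,4\sqrt a/\Delta$, and
\begin{equation}\label{up}
\av{e^{J/2}}^2\le(1+\delta)\sqrt a\,\av{1+X_1^2/a}.
\end{equation}
Fourth, with $W=1+P_1^2/a$,
\[
\frac{\av{\tau^{1/2}\otimes\sigma^{-1/2}}}{\sqrt{1+s}}\le\Tr\rho^{1/2}\tau^{1/2}\le\sqrt{\av W\Tr\tau W^{-1}} .
\]
The kernel of $W^{-1}$ is $\frac14\sqrt a\,e^{-\sqrt a|x-x'|/2}$, so $\|\Pi_zW^{-1}\Pi_z\|\le\sqrt a\Delta/4$. This also bounds $\Tr\tau W^{-1}$, because $\tau$ is block diagonal. Hence
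\begin{equation}\label{down}
\av{e^{-J/2}}^2\le(1+s)\sqrt a\,\av{1+P_1^2/a}.
\end{equation}
The bin width has dropped out of both (\ref{up}) and (\ref{down}).

For $y\ge0$ and $t\le1/999$ one has $e^{4ty}\le1.01\sinh(y)/y$. Indeed the left side is below $1.01$ for $y\le2$, and $\sinh(y)/y\ge e^{y/2}/2\ge e^{y/8}$ for $y\ge2$. We take $y=|J|/4$ and combine (\ref{up}), (\ref{down}) with $\sqrt{1+y}\le(3+y)/\sqrt8$:
\begin{align}
V\equiv\av{J^2e^{2t|J|}}&\le8(1.01)^2\av{\cosh(J/2)-1}\nonumber\\
&\le3.11\,a^{1/4}(3+N/a)-8 .\label{V}
\end{align}
Taylor's formula gives $\av{e^{-tJ}-1}\le-t\av J+t^2V/2$ and $\|(e^{-tJ}-1)u\|\le t\sqrt V$. Together with (\ref{rem}),
\begin{align*}
\langle\varphi|e^{-tJ}|\varphi\rangle\le{}&\|\varphi\|^2-t\av J+\tfrac12t^2V\\
&+2t\delta\sqrt V+0.011\,\delta^2 .
\end{align*}
We insert this in (\ref{young}), using $(1-s)t=s$ and $(1+\delta)^2-\|\varphi\|^2\le4\delta$. The terms linear in $\delta$ obey
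\[
2s\delta\sqrt V\le\tfrac12\delta^2+2s^2V,\qquad 4s\delta\le\tfrac49\delta^2+9s^2 .
\]
With (\ref{mean}) we arrive at
\begin{align*}
e^{sm}Q_0(\varphi)\le{}&\|\varphi\|^2-s(H_0-m)+0.96\,\delta^2\\
&+s^2(2.501\,V+10),
\end{align*}
and (\ref{V}) gives the claim (\ref{near}).

(iv) {\it The one-pulse inequality.} Suppose first that $d\ge1/9$. By (\ref{norms}) and (\ref{hyp}),
\[
\frac{\mu+d^2}{\|\psi\|^2}\ge\frac{\mu+d^2}{1+4(\mu+d^2)}\ge\frac1{85}\ge s(m+k).
\]
Since $Q_j(\psi_j)\le\|\psi_j\|^2$, Eq.~(\ref{filter}) gives $\bar Q\le[1-s(m+k)+4s^2\gamma]\|\psi\|^2$, which implies (\ref{one}).

If instead $d<1/9$, then $\|\eta_j\|\le\sqrt2/9<0.158$ and (\ref{near}) applies to both $\psi_j$. The definition (\ref{w}) gives
\[
s\av{\hat q}=(1-2sK)\mu-8a^{-3/4}s^2N .
\]
We average (\ref{near}) over $j$ and use (\ref{vn}), (\ref{norms}) and (\ref{filter}). The terms in $N$ cancel, leaving
\begin{equation}
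e^{sm}\bar Q\le\|\psi\|^2-sk-2sK\mu-0.04\,d^2+s^2C .
\end{equation}
By (\ref{norms}) and $sK\le0.01$, we have $sk(\|\psi\|^2-1)\le2sK\mu+0.04\,d^2$. Therefore $e^{sm}\bar Q\le(1-sk+s^2C)\|\psi\|^2$, and (\ref{one}) follows again.

(v) {\it From one pulse to $n$.} The quadratic operator $B_0+B_1$ is nonnegative and essentially self-adjoint on Schwartz functions, so the multiples of the vectors $\psi$ above are dense. Restrict $z$ to the finitely many bins that occur in accepted runs and put
\begin{equation}
F_{jz}=\tfrac12\Pi_z^j(1+B_j)^{-2}.
\end{equation}
By (A), Eq.~(\ref{one}) extends by continuity to all pure states, and by purification to mixed ones. The $F_{jz}$, compressed to any finite photon number, thus satisfy the hypothesis of (C) with $\Lambda=e^{-s(m+k)+s^2C}$. Every attack is a limit in trace norm of states with finite photon number and finite-dimensional $E$. Since the left side of (\ref{sec}) is continuous and $\Lambda$ does not depend on these dimensions, it suffices to treat such states.

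Accepted runs with $\mathbf z'\ne\mathbf z$ contribute at most $\epsilon'$ to (\ref{sec}). In the other accepted runs $\sum_iw(x_i,y_i)\le nT$, so their indicator is at most $e^{\lambda nT}\prod_ie^{-\lambda w(x_i,y_i)}$. We choose $\lambda=s/(1-2svw_{22})$ and average over Bob's noise $\zeta$. A Gaussian integral and the inequality $(w_{12}x+w_{22}y)^2\le w_{22}w(x,y)$ give
\begin{equation}
\mathbb E_\zeta\,e^{-\lambda w(x,y+\zeta)}\le\sqrt{1-2svw_{22}}\;e^{-sw(x,y)} .
\end{equation}
As an operator, the right side is at most $e^{-svw_{22}}(1+B_j)^{-2}$. For each value of the seed, Eve's operators in these runs, with the bits $j$ included, are therefore bounded by $e^{n(\lambda T-svw_{22})}$ times the family in (C).

Giving her Alice's message multiplies $Q$ by at most $e^{sL}$, as one sees by tensoring $\sigma$ with the uniform state of the message. By (B), these runs contribute to (\ref{sec}) at most
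\begin{equation}
e^{s(\ell+L)}\,e^{n(\lambda T-svw_{22})}\,\Lambda^n .
\end{equation}
As $m+k=h+\bar q-\ln\Delta$, condition (\ref{key}) makes this at most $\epsilon$. The theorem is proved.

\medskip
{\bf COROLLARY:} Fix $\epsilon,\epsilon',p>0$, put $a'=a-c^2/(b+v)$ and suppose that
\begin{equation}
R=\tfrac12\ln(a/a')-g(\nu_1)-g(\nu_2)+g(\nu_3)
\end{equation}
is positive. For large $n$ the parameters can be chosen so that the protocol is $(\epsilon+\epsilon')$-secure against all attacks, aborts on the expected line with probability at most $2p+\epsilon'$, and has
\begin{equation}
\ell=nR-O(\sqrt n).
\end{equation}

PROOF: Let $\theta=\sqrt{2/(np)}$ and $T_0=\Tr w\Gamma+vw_{22}$. On the expected line the $w(x_i,y_i)$ are independent, with mean $T_0$ and variance at most $2T_0^2$. By Chebyshev's inequality their sum exceeds $nT_0(1+\theta)$ with probability at most $p$. Otherwise, since $\sqrt w$ is a seminorm, the correct string passes (\ref{test}) for
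\begin{equation}\label{T}
T=\big[\sqrt{T_0(1+\theta)}+\Delta\sqrt{w_{11}}\big]^2 .
\end{equation}

Likewise $\mathbf x$ lies within distance $\sqrt{na'(1+\theta)}$ of $c\,\mathbf y/(b+v)$, except with probability $p$. Bob lists the strings whose cubes meet this ball. These cubes fit in a ball whose radius is larger by $\Delta\sqrt n$, and a ball of radius $\varrho\sqrt n$ has volume at most $(2\pi e\varrho^2)^{n/2}$. Alice sends a two-universal hash of length
\begin{equation}\label{L}
L=n\ln\frac{\sqrt{2\pi e}\,\big[\sqrt{a'(1+\theta)}+\Delta\big]}{\Delta}+\ln\frac1{\epsilon'},
\end{equation}
rounded up to whole bits, and Bob selects a listed string that matches it. Under any attack, the probability that some wrong string in the list matches is at most $\epsilon'$.

Take $s=\Delta=n^{-1/2}$. The hypotheses of the theorem hold for large $n$, $C$ stays bounded, and $T=\bar q+vw_{22}+O(n^{-1/2})$. The terms $\ln\Delta$ cancel between (\ref{key}) and (\ref{L}), and $h-\frac12\ln(2\pi ea')=R$. The corollary is proved.

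\medskip
The number $R$ is the Devetak--Winter rate that one obtains by assuming from the outset that Eve applies the Gaussian attack to every pulse. Dropping that assumption thus costs nothing at first order. Moreover, $R$ is positive at every transmission when the excess noise is small enough \cite{Grosshans05}, so the limit on loss of \cite{Furrer12,Furrer14} disappears.

The constants are moderate, as a hand evaluation of the formulas shows. Take coherent states ($v=1$) with $b=5$, a loss of 10 dB ($\kappa=0.1$) and $\xi=0.02$. Then $h\simeq1.4509$, $\bar q\simeq2.9224$, $(q_{11},q_{12},q_{22})\simeq(3.1336,-0.8352,0.2234)$ and $R\simeq0.031$. Choose $n=10^8$, $s=5\times10^{-5}$, $\Delta=10^{-4}$, $p=0.01$ and $\epsilon=\epsilon'=10^{-10}$. We find $C\simeq50$, $T\simeq3.1523$ and $L/n\simeq1.4207-\ln\Delta$. Equation (\ref{key}) then allows $\ell/n>0.016$, more than half of the asymptotic rate.

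The hypotheses differ from those of \cite{NGL}. There, Bob must be able to measure every quadrature, the source must emit the two-mode squeezed state, and Eve must have no access to beam 2. Here two quadratures suffice, and in the entangled version Eve may even supply the source. What remains essential is that $j$ is independent of the attack. This is what makes the same vector $\psi$ appear in both terms of (\ref{one}), so that a sharp value of one quadrature is paid for in the test of the other.

The result has limits. The measurements are modeled as exact quadrature measurements, with detector loss and noise counted as part of the line. The coherent-state version assumes exact Gaussian modulation. The decoder used in the corollary is not computationally efficient, although the theorem applies to any practical code of the stated form through its value of $L$. We do not claim that $C$ is optimal. Finally, the message is protected through the key, and we make no claim about the direct analog phase encoding of \cite{NGL}.

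In conclusion, a random choice between two quadratures and one quadratic test give a composably secure key against every attack, at the Gaussian rate up to a correction of order $n^{-1/2}$ per pulse. The optimal coefficient of this correction and the inclusion of trusted noise in Alice's detector are natural next questions.

\begin{thebibliography}{99}
\bibitem{Cerf} N. J. Cerf, M. L\'evy and G. Van Assche, Phys. Rev. A {\bf 63}, 052311 (2001).
\bibitem{GG} F. Grosshans and P. Grangier, Phys. Rev. Lett. {\bf 88}, 057902 (2002).
\bibitem{Gauss} M. Navascu\'es, F. Grosshans and A. Ac\'{\i}n, Phys. Rev. Lett. {\bf 97}, 190502 (2006); R. Garc\'{\i}a-Patr\'on and N. J. Cerf, {\it ibid.} {\bf 97}, 190503 (2006).
\bibitem{RC} R. Renner and J. I. Cirac, Phys. Rev. Lett. {\bf 102}, 110504 (2009).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
\bibitem{NGL} P. Navez, A. Gatti and L. A. Lugiato, {\it A ``quantum public key'' based cryptographic scheme for continuous variables}, arXiv preprint (January 2001).
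\bibitem{Furrer12} F. Furrer, T. Franz, M. Berta, A. Leverrier, V. B. Scholz, M. Tomamichel and R. F. Werner, Phys. Rev. Lett. {\bf 109}, 100502 (2012).
\bibitem{Furrer14} F. Furrer, Phys. Rev. A {\bf 90}, 042325 (2014).
\bibitem{LGRC} A. Leverrier, R. Garc\'{\i}a-Patr\'on, R. Renner and N. J. Cerf, Phys. Rev. Lett. {\bf 110}, 030502 (2013).
\bibitem{Lev15} A. Leverrier, Phys. Rev. Lett. {\bf 114}, 070501 (2015).
\bibitem{Lev17} A. Leverrier, Phys. Rev. Lett. {\bf 118}, 200501 (2017).
\bibitem{Lev26} A. Leverrier, {\it Finite-key security of Gaussian-modulated CVQKD without active symmetrisation}, arXiv:2612.19372.
\bibitem{Kamin} L. Kamin, I. George, J. Burniston and F. Kanitschar, {\it Unconditional security of discrete-modulated CV-QKD from infinite-dimensional MEAT}, arXiv:2609.16105.
\bibitem{ZFK} Y. Zhang, H. Fu and E. Knill, Phys. Rev. Research {\bf 2}, 013016 (2020).
\bibitem{FKRV} O. Fawzi, J. Kochanowski, C. Rouz\'e and T. Van Himbeeck, {\it Additivity and chain rules for quantum entropies via multi-index Schatten norms}, arXiv:2502.01611.
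\bibitem{AT} A. Arqand and E. Y.-Z. Tan, {\it Marginal-constrained entropy accumulation theorem}, arXiv:2502.02563.
\bibitem{Virtual} F. Grosshans, N. J. Cerf, J. Wenger, R. Tualle-Brouri and P. Grangier, Quantum Inf. Comput. {\bf 3}, 535 (2003).
\bibitem{PR} C. Portmann and R. Renner, Rev. Mod. Phys. {\bf 94}, 025008 (2022).
\bibitem{Tom} M. Tomamichel, {\it Quantum Information Processing with Finite Resources} (Springer, 2016).
\bibitem{Dupuis} F. Dupuis, IEEE Trans. Inf. Theory {\bf 69}, 7784 (2023); arXiv:2105.05342, main theorem.
\bibitem{Uhlmann} A. Uhlmann, Commun. Math. Phys. {\bf 54}, 21 (1977).
\bibitem{TCR} M. Tomamichel, R. Colbeck and R. Renner, IEEE Trans. Inf. Theory {\bf 55}, 5840 (2009).
\bibitem{Araki} H. Araki, Lett. Math. Phys. {\bf 19}, 167 (1990).
\bibitem{Grosshans05} F. Grosshans, Phys. Rev. Lett. {\bf 94}, 020504 (2005).
\end{thebibliography}
\end{document}
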